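# Optimal braiding of Floquet Majorana modes with boundary pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pair of Majorana modes stores quantum information nonlocally, and exchanging the modes processes it. On a quantum simulator the exchange is difficult because each mode is spread over many qubits. The fast approximate swap of Harle, Shtanko and Movassagh needs only one gate between the ends of a driven chain. However, it shrinks the exchanged modes by a factor that stays below one at infinite depth, and it covers only part of the topological phase. Here we remove both limitations. For non-interacting chains, changing only gate angles at the boundary gives a deterministic braid whose error falls exponentially with depth throughout the phase. We prove a speed limit for all boundary protocols. Our pulses attain it exactly, at every depth, whenever the mode decays monotonically into the bulk. For interacting chains in a prethermal regime, we prove a nearly exponential error bound that holds for every state. For arbitrary interactions, two ancillas give a perfect limiting exchange under the assumptions of the original method.

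---

Majorana zero modes are the simplest objects with non-Abelian exchange statistics [1,2]. Programmable processors now realize them as long-lived edge operators of driven qubit chains [3–5]. Harle, Shtanko and Movassagh [3] measured their wavefunctions and exchanged them by a method called the fast approximate swap (FAS). FAS leaves the bulk drive untouched and places one end-to-end gate in the middle of a Floquet evolution of random length. If the modes have amplitude $\xi$ on the outermost Majorana operators, they are exchanged with the correct sign but multiplied by

$$p_{\rm FAS}=\sqrt{2\xi^2-1}. \tag{1}$$

This is the value at infinite depth, and it requires $\xi^2\ge 1/2$.

Other approaches include adiabatic Floquet braids [6], correction of diabatic errors [7], counterdiabatic terms [8], and numerically optimized transport [9]. Junction protocols have been emulated with quantum circuits [10]. Recently, Schmitz *et al.* [11] obtained an exact braid from a few pulses in a junction of four coupled Majorana operators, which has no bulk. For extended chains, Yu, Zhao and Gong [12] proposed a non-adiabatic braid whose ideal drive couples to the whole mode profile, and they studied its truncation numerically. To our knowledge, no earlier work finds the best finite-depth braid of extended modes under boundary control, or proves a state-independent error bound of the kind given below for an interacting driven chain.

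We address both problems by moving each mode onto its end qubit, exchanging the end operators, and moving the modes back. Deriving a boundary pulse from a prescribed trajectory is a known technique in state transfer [13,14]. Our contribution is to identify the optimal trajectory, to prove that it can be realized, and to extend the error guarantees to interacting chains. All results are analytical, and the quoted numbers are evaluations of closed formulas.

**Floquet model.** We use the circuit of Ref. [3] with site-dependent angles,

$$U_F=\prod_{j=1}^{N-1}e^{-i\varphi_jZ_jZ_{j+1}}\prod_{j=1}^{N-1}e^{-i\theta_jX_jX_{j+1}}\prod_{j=1}^{N}e^{-i\phi_jZ_j}. \tag{2}$$

The Majorana operators are $\gamma_{2j-1}=Z_1\cdots Z_{j-1}X_j$ and $\gamma_{2j}=Z_1\cdots Z_{j-1}Y_j$.

We first take $\varphi_j=0$ and $\theta_j,\phi_j\in(0,\pi/2)$. The left zero mode then has the known form [4,15] $\Gamma_L=\sum_\mu\psi_\mu\gamma_\mu$, with

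$$\psi_1=\xi>0,\qquad \psi_{2j}=-\tan\phi_j\,\psi_{2j-1},\qquad \psi_{2j+1}=-\cot\theta_j\,\psi_{2j}. \tag{3}$$

We assume that $\psi$ is square summable and normalize it. The right mode $\Gamma_R$ is defined likewise. A uniform chain has these modes when $r=\tan\phi/\tan\theta<1$, and then $\xi^2=(1-r^2)\cos^2\phi$.

The ideal exchange $U_{\rm ex}=\exp(-\frac\pi4\Gamma_L\Gamma_R)$ maps $\Gamma_R\to\Gamma_L$ and $\Gamma_L\to-\Gamma_R$. For a Heisenberg-picture channel $\mathcal E$, we define the exchange amplitude

$$p=2^{-N}\min\big\{{\rm Tr}[\Gamma_L\mathcal E(\Gamma_R)],\,-{\rm Tr}[\Gamma_R\mathcal E(\Gamma_L)]\big\}. \tag{4}$$

For FAS this is Eq. (1). For a free-fermion unitary, the exchanged operators lie within $\sqrt{2(1-p)}$ of their targets in operator norm.

Unless stated otherwise, non-interacting results refer to $N\to\infty$ at fixed depth, with each end described by its own half-infinite sequence of angles.

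**Braiding with boundary pulses.** Let $U_\circ$ be the cycle with $\phi_1=\phi_N=0$, and let $Z(\beta)=e^{-i\beta(Z_1+Z_N)}$. Our circuit is

$$\begin{aligned}
W&=C_{\rm out}\,V\,C_{\rm in},\qquad V=\exp(-\tfrac\pi4\gamma_1\gamma_{2N}),\\
C_{\rm in}&=Z(\beta_0)\,U_\circ Z(\beta_1)\cdots U_\circ Z(\beta_n),\\
C_{\rm out}&=Z(-\phi_1)\,Z(\beta_n)U_\circ\cdots Z(\beta_1)U_\circ\,Z(\beta_0).
\end{aligned} \tag{5}$$

If the two ends differ, each uses its own angles. Since $U_\circ Z(\beta)$ is a Floquet cycle with modified end fields, $W$ needs no more two-qubit gates than the FAS circuit $U_F^ne^{-\alpha\gamma_1\gamma_{2N}}U_F^n$.

Section 2 of the Supplementary Information (SI) constructs angles $\beta_k$ for which

$$p=\sqrt{(1-\tau_n^L)(1-\tau_n^R)}. \tag{6}$$

The capture error $\tau_n$ of each end has three properties.

1. It tends to zero for every normalizable mode, with any disorder and any $\xi>0$.
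2. If $\Delta=\inf_j\theta_j-\sup_j\phi_j>0$, which covers the whole zero-mode phase of the uniform chain, then
$$\tau_n\le 4e^{-2(n+1)\Delta}. \tag{7}$$
3. If $|\psi_2|\ge|\psi_3|\ge\cdots$, which holds whenever $\phi_j\le\pi/4\le\theta_j$ for all $j$, then $\tau_n$ equals the tail weight
$$t_n=\sum_{\mu>n+2}\psi_\mu^2. \tag{8}$$

In particular, a uniform topological chain with $\phi\le\pi/4\le\theta$ has, for even $n$,

$$p=1-r^{\,n+2}. \tag{9}$$

As an example, for $\theta=\pi/4$ and $n=2$ the angles are given by

$$\sin2\beta_0=\frac r2,\qquad \sin2\beta_1=\frac{r}{(1+r^2)\cos2\beta_0},\qquad \sin(2\beta_2-\phi)=\frac{r\cos2\phi}{2\cos\phi}. \tag{10}$$

The table compares the two methods at the parameters of the braiding experiment in Ref. [3], $\theta=\pi/4$ and $\phi=\pi/16$. That experiment used up to ten cycles on each side of the central gate.

| Protocol | Cycles on each side | $1-p$ without noise |
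|---|---|---|
| FAS | infinite-depth limit | $7.9\times10^{-2}$ |
| Eq. (5) | 2 | $1.6\times10^{-3}$ |
| Eq. (5) | 10 | $3.8\times10^{-9}$ |

The gain survives on short chains. A uniform chain with $N\ge n+2$ has $p\ge1-2\tau_n$, so five qubits and $n=2$ give $p>0.996$. Moreover, at $\theta=\pi/4$ FAS requires $\phi\le\pi/6$, whereas Eq. (9) holds up to the transition at $\phi=\pi/4$.

**Speed limit.** Consider any protocol with $n$ cycles before and $n$ cycles after a single gate that connects the ends. Between cycles, allow arbitrary parity-preserving gates on each end site and its own ancillas, including interacting gates. SI Section 3 shows that every such protocol, and every mixture of them, obeys

$$p\le\sqrt{(1-t_n^L)(1-t_n^R)}. \tag{11}$$

Thus Eq. (5) is exactly optimal for monotone modes, at every $n$. In the rest of the uniform phase, Eqs. (7) and (11) show that reaching $1-p\le\varepsilon$ takes $\Theta(\log(1/\varepsilon))$ cycles at fixed couplings. If end-to-end gates are allowed in every cycle, the bound still holds with $t_{2n}$ in place of $t_n$.

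**Interacting chains.** With interactions, the analysis of FAS assumes conserved modes that are linear in the $\gamma_\mu$. We can avoid this assumption when

$$|\phi_j|,\ |\varphi_j|,\ |\theta_j-\pi/4|\le g \tag{12}$$

with $g$ small. Long-lived edge modes in such regimes are known from prethermalization theory [4,16]. SI Section 4 constructs modes that are conserved up to $e^{-c/g}$ per cycle, with $c>0$ a constant. It then follows them while the $Z$ and $ZZ$ gates on the end qubits are ramped off before $V$ and on after it.

For each integer $1\le K\le1/(5000g)$, a ramp of $n=O(K\log 2K)$ cycles gives, on a sufficiently long chain,

$$\|W^\dagger\Gamma_RW-\Gamma_L\|,\ \ \|W^\dagger\Gamma_LW+\Gamma_R\|\ \le\ 125\,g\,(n+4)\,2^{-K}. \tag{13}$$

The error therefore falls as $e^{-\Omega(n/\log n)}$ until it is exponentially small in $1/g$. The bound is in operator norm and is uniform in $N$. The shape of the ramp does not depend on the couplings.

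For interactions of any strength, we return to the assumptions of Ref. [3]. SI Section 5 shows that weak coupling to one ancilla at each end then gives $p\to1$ for every $\xi>0$, still with a single end-to-end gate.

**Discussion and outlook.** The loss in Eq. (1) is avoidable. For monotone modes, the only unavoidable loss is the weight that the boundary cannot reach in the available time.

Our optimality statement concerns boundary control of a fixed drive. If every bulk gate of a known free chain can be reprogrammed, $U_{\rm ex}$ can be compiled directly and Eq. (11) does not apply. As in FAS, the central gate has no topological protection, and we have not included hardware noise. The constants in Eq. (13) are not optimized and do not reach the value $g=\pi/16$ of the interacting experiment in Ref. [3]. Improving them, and finding the exact optimum for non-monotone modes, remain open problems.

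---

# Supplementary Information

## Section 1: Free-fermion representation

For a real vector $x$, write $\gamma(x)=\sum_\mu x_\mu\gamma_\mu$, so that $\|\gamma(x)\|=|x|$. Let $e_\mu$ be the unit vectors and $\mathcal V_\ell={\rm span}(e_1,\dots,e_\ell)$.

We have $iZ_j=\gamma_{2j-1}\gamma_{2j}$ and $iX_jX_{j+1}=\gamma_{2j}\gamma_{2j+1}$. In the Heisenberg picture, the gate $e^{-a\gamma_\mu\gamma_{\mu+1}}$ rotates the plane $(e_\mu,e_{\mu+1})$ and sends $e_\mu$ to $\cos2a\,e_\mu-\sin2a\,e_{\mu+1}$. We denote this rotation for $\mu=1$ by $\Omega(a)$.

Define the following symmetric involutions.

- $A$ reflects each plane $(e_{2j-1},e_{2j})$ about the axis $(\cos\phi_j,-\sin\phi_j)$.
- $A_0$ is $A$ with $\phi_1=0$.
- $B$ fixes $e_1$ and reflects each plane $(e_{2j},e_{2j+1})$ about the axis $(-\sin\theta_j,\cos\theta_j)$.
- $\Sigma e_\mu=(-1)^{\mu+1}e_\mu$.

The $Z$ layer acts as $A\Sigma$ and the $XX$ layer as $\Sigma B$. Hence

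$$U_F^\dagger\gamma(x)U_F=\gamma(ux),\quad u=AB,\qquad U_\circ^\dagger\gamma(x)U_\circ=\gamma(wx),\quad w=A_0B. \tag{S1}$$

This is the factorization familiar from orthogonal polynomials on the unit circle, whose relation to Floquet Ising chains is discussed in Ref. [17].

The maps $A$ and $A_0$ preserve $\mathcal V_\ell$ for even $\ell$, and $B$ preserves it for odd $\ell$. This gives the light cone

$$u^i\mathcal V_2,\ w^i\mathcal V_2\subseteq\mathcal V_{n+2}\qquad\text{for }-\lceil n/2\rceil\le i\le\lfloor n/2\rfloor. \tag{S2}$$

Equation (3) says that $A\psi=B\psi=\psi$. Define the tails $h_d=\sum_{\mu>d+1}\psi_\mu e_\mu$, so that $\psi=\xi e_1+h_0$ and $t_n=|h_{n+1}|^2$. Since $B$ fixes $h_0$ and $A_0$ only reverses its $e_2$ component,

$$(1-w)h_0=2\psi_2e_2. \tag{S3}$$

All gates commute with the parity $\mathcal P=\prod_jZ_j$, and $\gamma_{2N}=-i\mathcal PX_N$. Every statement about the left end therefore gives one about the right end, by mirroring the qubits and multiplying odd operators by $-i\mathcal P$. This remains true with interactions.

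## Section 2: Optimal boundary pulses

Let $y_j=w^{-j}h_0$ for $0\le j\le n+1$. We define the capture error by

$$\tau_n=\min\Big\{\Big|\sum_jq_jy_j\Big|^2:\ q_j\ge0,\ \sum_jq_j=1\Big\}. \tag{S4}$$

Note that $\tau_n\le|h_0|^2=1-\xi^2<1$.

**Proposition 1.** *There are angles for which the circuit (5) satisfies Eq. (6), and $\tau_n$ has properties 1–3 of the main text. For a uniform chain with $N\ge n+2$, with the modes truncated to the chain and normalized, $p\ge1-2\tau_n$.*

We use two lemmas. The first turns the weights $q_j$ into pulses.

**Lemma 1.** *There are angles for which $C_{\rm in}^\dagger\gamma_1C_{\rm in}=\gamma(x)$ and $C_{\rm out}\gamma_1C_{\rm out}^\dagger=\gamma(Ax)$, where $\langle\psi,x\rangle=\langle\psi,Ax\rangle=\sqrt{1-\tau_n}$.*

The second supplies nonnegative weights. Positivity results of this kind are due to Askey and Szwarc [18], and we include a proof for completeness. Let $T_k$ denote the Chebyshev polynomials of the first kind.

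**Lemma 2.** *Let $b_0=0$ and $0<b_d\le1/2$ for $d\ge1$. Define polynomials by $R_0=1$ and*

$$sR_d(s)=b_dR_{d-1}(s)+(1-b_d)R_{d+1}(s). \tag{S5}$$

*Then $R_d$ is a convex combination of $T_0,\dots,T_d$.*

**Proof of Lemma 1.** Let $E=\sum_jq_jy_j$ attain the minimum $\tau=\tau_n$. Shifting all weights by one index multiplies $E$ by $w^{-1}$, so we may assume $q_{n+1}>0$.

Minimality gives $\langle y_j,E\rangle\ge\tau$ for all $j$. The $q$-average of the left side is $\tau$, so equality holds wherever $q_j>0$. Therefore

$$|y_j-E|^2\le1-\xi^2-\tau,\quad\text{with equality for }j=n+1. \tag{S6}$$

For $0\le k\le n$, put $c_k=q_0+\dots+q_k$ and

$$v_k=c_kh_0-\sum_{j\le k}q_jw^{k+1-j}h_0,\qquad v_{-1}=0. \tag{S7}$$

These vectors are orthogonal to $e_1$. By Eq. (S3),

$$v_k-wv_{k-1}=2\psi_2c_ke_2. \tag{S8}$$

They also satisfy

$$w^{-k-1}v_k=c_k(y_{k+1}-E)+\sum_{j>k}q_j(y_j-E). \tag{S9}$$

The right side is a convex combination of the vectors in Eq. (S6), so $|v_k|^2\le1-\xi^2-\tau$. This is the step that makes the trajectory realizable. It allows us to define the unit vectors

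$$x^{(k)}=\sqrt{1-\frac{|v_k|^2}{1-\tau}}\;e_1+\frac{v_k}{\sqrt{1-\tau}},\qquad x^{(-1)}=e_1. \tag{S10}$$

By Eq. (S8) and $we_1=e_1$, the unit vectors $x^{(k)}$ and $wx^{(k-1)}$ agree outside $\mathcal V_2$. A rotation of that plane therefore relates them. Let $\arg x$ be the polar angle of $(x_1,-x_2)$, and set

$$\beta_k=\tfrac12\big[\arg x^{(k)}-\arg(wx^{(k-1)})\big]. \tag{S11}$$

Then $x^{(k)}=\Omega(\beta_k)wx^{(k-1)}$, which gives $C_{\rm in}^\dagger\gamma_1C_{\rm in}=\gamma(x)$ with $x=x^{(n)}$.

At $k=n$, Eq. (S9) reads $w^{-n-1}v_n=y_{n+1}-E$. Hence $|v_n|^2=\langle h_0,v_n\rangle=1-\xi^2-\tau$, and

$$\langle\psi,x\rangle=\frac{\xi^2+(1-\xi^2-\tau)}{\sqrt{1-\tau}}=\sqrt{1-\tau}.$$

Finally, $A_0$ fixes $e_1$, and conjugation by $A_0$ inverts both $w$ and $\Omega(\beta)$. The vector of $C_{\rm out}\gamma_1C_{\rm out}^\dagger$ is thus $\Omega(\phi_1)A_0x=Ax$. It has the same overlap with $\psi$, because $A\psi=\psi$. ∎

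**Proof of Lemma 2.** Put $m_0=1$ and $m_d=m_{d-1}(1-b_{d-1})/b_d$. Define the formal series $F=\sum_dm_dR_dz^d$ and $G=\sum_db_dm_dR_dz^d$. The recurrence becomes $sF=z(F-G)+G/z$, or equivalently

$$G=\frac{sz-z^2}{1-2sz+z^2}\,(F-2G).$$

The fraction equals $\sum_{k\ge1}T_k(s)z^k$. Comparing coefficients gives, for $d\ge1$,

$$b_dm_dR_d=\sum_{j<d}(1-2b_j)\,m_j\,R_j\,T_{d-j}. \tag{S12}$$

Since $2T_kT_l=T_{k+l}+T_{|k-l|}$, induction shows that all Chebyshev coefficients of $R_d$ are nonnegative. They sum to $R_d(1)=1$. ∎

**Proof of Proposition 1.** *Exchange amplitude.* By Lemma 1,

$$C_{\rm in}\Gamma_LC_{\rm in}^\dagger=\sqrt{1-\tau_n^L}\,\gamma_1+\rho_L,\qquad C_{\rm out}^\dagger\Gamma_RC_{\rm out}=\sqrt{1-\tau_n^R}\,\gamma_{2N}+\rho_R.$$

Each remainder is linear in the $\gamma_\mu$, orthogonal to the displayed term, and localized at its own end. The gate $V$ sends $\gamma_{2N}\to\gamma_1$ and $\gamma_1\to-\gamma_{2N}$, and fixes the other $\gamma_\mu$. The overlap of the two remainders vanishes as $N\to\infty$, which gives Eq. (6) for the first trace in Eq. (4). The second trace is treated in the same way.

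For finite $N\ge n+2$, the trajectory in Lemma 1 stays on the first $n+1$ sites and is unchanged. Truncating and normalizing $\psi$ can only increase its overlaps with $x$ and $Ax$. Each remainder then has norm at most $\sqrt{\tau_n}$, so $p\ge1-2\tau_n$.

*From polynomials to weights.* Define the symmetric matrix

$$J=\tfrac12(A_0+B)=\tfrac12(1+w)B.$$

From $Bw^i=w^{-i}B$ we get $2Jw^ih_0=(w^{-i}+w^{1-i})h_0$. The Chebyshev recurrence then gives

$$T_k(J)h_0=\tfrac12\big(w^{\lceil k/2\rceil}+w^{-\lfloor k/2\rfloor}\big)h_0. \tag{S13}$$

Let $R$ be a convex combination of $T_0,\dots,T_{n+1}$. By Eq. (S13), $w^{-\lceil(n+1)/2\rceil}R(J)h_0$ is an explicit convex combination of $y_0,\dots,y_{n+1}$. Thus

$$\tau_n\le|R(J)h_0|^2. \tag{S14}$$

*Recurrence for the tails.* For $d\ge1$, one of $A_0$ and $B$ fixes $h_d$. The other fixes $h_{d+1}$ and reflects the plane $(e_{d+1},e_{d+2})$ about the vector $h_{d-1}-h_{d+1}$. Averaging the two gives

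$$Jh_d=b_dh_{d-1}+(1-b_d)h_{d+1},\qquad b_d=\frac{\psi_{d+2}^2}{\psi_{d+1}^2+\psi_{d+2}^2}. \tag{S15}$$

Also $Jh_0=h_1$. Hence $h_d=R_d(J)h_0$, where $R_d$ is defined by Eq. (S5) with these $b_d$.

*Property 1.* Suppose $wv=v$. Equation (S13) and $R_d(1)=1$ give $\langle v,h_0\rangle=\langle v,h_d\rangle$, which tends to zero as $d\to\infty$. So $h_0$ is orthogonal to every fixed vector of $w$. By von Neumann's mean ergodic theorem, the uniform average of $y_0,\dots,y_{n+1}$ tends to zero. Therefore $\tau_n\to0$.

*Property 2.* On the complement of $e_1$, the $XX$ layer turns every vector by an angle of at least $2\inf\theta_j$. The $Z$ layer turns it by at most $2\sup\phi_j$. By the triangle inequality for angles, $w$ turns it by at least $2\Delta$. Hence $\|J\|\le\cos\Delta$ on this invariant subspace.

Take the Dolph–Chebyshev polynomials [19], $T_d(s\sec\Delta)/T_d(\sec\Delta)$. They obey Eq. (S5) with

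$$b_d=\frac{\cos\Delta\;T_{d-1}(\sec\Delta)}{2\,T_d(\sec\Delta)}\le\frac12\qquad(d\ge1).$$

Lemma 2 and Eq. (S14) give $\tau_n\le T_{n+1}(\sec\Delta)^{-2}$. Since $\sec\Delta\ge\cosh\Delta$, Eq. (7) follows.

*Property 3.* For a monotone mode, the coefficients in Eq. (S15) satisfy $b_d\le1/2$. By Lemma 2 and Eq. (S13), $h_{n+1}$ is a convex combination of the vectors $w^ih_0$ with $-\lceil n/2\rceil\le i\le\lfloor n/2\rfloor+1$.

By Eqs. (S2) and (S3), the differences of these vectors lie in $\mathcal V_{n+2}$, which is orthogonal to $h_{n+1}$. So $h_{n+1}$ is the point of their convex hull closest to the origin, and $\tau_n=t_n$. ∎

For monotone modes, no numerical optimization is needed, since Eqs. (S5), (S13) and (S15) give the weights directly. For $\theta=\pi/4$ and $n=2$ they are

$$q=\tfrac14\big(1+r^2,\ 1-r^2,\ 1-r^2,\ 1+r^2\big),$$

and Eq. (S11) yields Eq. (10).

## Section 3: Speed limit

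A *boundary protocol* is a unitary $W=G_{2n}U_FG_{2n-1}\cdots U_FG_0$. Each $G_k$ is parity even and acts on $\gamma_1,\gamma_2,\gamma_{2N-1},\gamma_{2N}$ and on ancilla fermions, each assigned to one end. For $k\ne n$, the gate $G_k$ is a product of even unitaries at the two separate ends. The ancillas start in any fixed state and are discarded at the end.

**Proposition 2.** *For the non-interacting chain, every mixture of boundary protocols satisfies Eq. (11). If all the $G_k$ may connect the ends, the bound holds with $t_{2n}$ in place of $t_n$.*

**Proof.** Split $\Gamma_L=\Gamma_L'+\Gamma_L''$, where $\Gamma_L''=\gamma(u^{\lceil n/2\rceil}h_{n+1})$. Since $u\psi=\psi$,

$$\|\Gamma_L'\|=|\psi-h_{n+1}|=\sqrt{1-t_n^L}.$$

Split $\Gamma_R$ in the same way, using $u^{-\lfloor n/2\rfloor}h_{n+1}$ at the right end. Truncate all these operators to the nearest quarter of the chain. This changes them by $o(1)$ as $N\to\infty$ and does not affect what reaches the end sites within $2n$ cycles.

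By Eq. (S2), $U_F^k\Gamma_L''U_F^{-k}$ contains neither $\gamma_1$ nor $\gamma_2$ for $0\le k\le n$. It therefore commutes with $G_k$, including the connecting gate $G_n$. The later gates do not connect the ends. Thus $W\Gamma_L''W^\dagger$ is an odd operator on the left half and the left ancillas, and it anticommutes with $\Gamma_R$.

The same argument, run backwards through $G_{2n},\dots,G_n$, shows that $W^\dagger\Gamma_R''W$ anticommutes with $\Gamma_L'$. Up to $o(1)$, we obtain

$$\tfrac12\big\|\{\Gamma_L,W^\dagger\Gamma_RW\}\big\|=\tfrac12\big\|\{\Gamma_L',W^\dagger\Gamma_R'W\}\big\|\le\sqrt{(1-t_n^L)(1-t_n^R)}.$$

The first normalized trace in Eq. (4) is an expectation value of half this anticommutator. It is also linear in the channel, so the bound extends to mixtures.

If every gate may connect the ends, use the splitting with $2n$ in place of $n$. The evolved double-primed parts then commute with all the gates, and the same conclusion follows. ∎

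## Section 4: Braiding in the prethermal regime

Let $U[f]$ be the cycle (2) with $\phi_1,\varphi_1,\phi_N,\varphi_{N-1}$ multiplied by $f$. Then $U[1]=U_F$, and $U[0]$ commutes with $X_1$ and $X_N$.

For an integer $K\ge1$, let $a_1,\dots,a_{K+1}$ be independent random variables, with $a_i$ uniform on $[0,8K/i]$. They serve only to define the deterministic ramp

$$f(t)={\rm Prob}\Big(K+\sum_ia_i>t\Big),\qquad M=K+\Big\lceil8K\sum_{i=1}^{K+1}\frac1i\Big\rceil. \tag{S16}$$

This is the standard smoothing of a step by repeated convolution [20]. It has $f=1$ for $t\le K$ and $f=0$ for $t\ge M$. Set

$$C_{\rm in}=U[f(M-1)]^2\cdots U[f(1)]^2\,U[f(0)]^2,$$

and define $C_{\rm out}$ in the same way with $1-f$ in place of $f$. The circuit $W=C_{\rm out}VC_{\rm in}$ has $n=2M$ cycles on each side of $V$.

**Proposition 3.** *Assume Eq. (12). Let $K_*$ be a positive integer with $K_*\le1/(5000g)$ and $N\ge8K_*+2$. There are odd, anticommuting, Hermitian operators $\Gamma_L$ and $\Gamma_R$, built from the Majorana operators of the $4K_*+1$ sites nearest to each end, such that*

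$$\Gamma_s^2=1,\qquad\|\Gamma_L-\gamma_1\|,\ \|\Gamma_R-\gamma_{2N}\|\le250g,\qquad\|[U_F,\Gamma_s]\|\le250g\,2^{-K_*}.$$

*For every $1\le K\le K_*$, these operators satisfy Eq. (13).*

The proof builds an approximate invariant of the ramp by iteration, in the spirit of superadiabatic expansions [21]. It uses the identities for a pair of projections from Ref. [22].

**Proof.** *Step 1: a norm that controls time derivatives.* For an operator-valued function $O(t)$ and $0\le k\le K$, define

$$\|O\|_{(k)}=\sum_{j=0}^k\binom kj2^j\sup_t\|\partial_t^jO(t)\|.$$

These norms increase with $k$. They are submultiplicative, by the Leibniz rule and the inequality $\binom kj\binom ji\le\binom ki\binom k{j-i}$. Pascal's rule gives $\|O\|_{(k)}=\|O\|_{(k-1)}+2\|\partial_tO\|_{(k-1)}$. Writing $O^+(t)=O(t+1)$, we get

$$\|O^+-O\|_{(k-1)}\le\tfrac12\|O\|_{(k)}. \tag{S17}$$

The ramp is $K$ times continuously differentiable. Differentiating a convolution with a normalized box of length $8K/i$ costs a factor of at most $i/(4K)$. Hence $|\partial_t^jf|\le j!/(4K)^j$, and $\|f\|_{(K)}\le2$. Steps 2 and 3 use only this bound on $f$. It also holds for $1-f$ and for the constant function $1$.

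*Step 2: two cycles act almost as $X_1$.* Define

$$(\mathcal TO)(t)=U[f(t)]^{-2}\,O(t+1)\,U[f(t)]^2.$$

Let $O$ be supported on the first $\ell<N$ qubits. Then $\mathcal TO$ is supported on the first $\ell+4$ qubits, and at most $6(\ell+4)$ gates contribute to it.

Separate the rotation by $\pi/4$ from each $XX$ gate. Conjugation by any remaining small factor differs from the identity map by at most $e^{4g}-1$ in the norms above. Without the small factors, the two cycles equal $\prod_j(-iX_jX_{j+1})\propto X_1X_N$. Therefore

$$\|\mathcal TO-X_1O^+X_1\|_{(k)}\le\big(e^{24g(\ell+4)}-1\big)\|O\|_{(k)}. \tag{S18}$$

For $\ell\le4K+3$, the prefactor is at most $e^{264gK}-1<1/16$.

*Step 3: iteration.* Start from $Q_0=X_1$ and set

$$\delta_k=\mathcal TQ_k-Q_k,\qquad\Pi_k=Q_k+\tfrac12\delta_k,\qquad Q_{k+1}=\Pi_k\big(1-\tfrac14\delta_k^2\big)^{-1/2}.$$

If $Q_k$ is an odd Hermitian involution, so is $\mathcal TQ_k$. It follows that

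$$\{\Pi_k,\delta_k\}=0,\qquad\Pi_k^2=1-\tfrac14\delta_k^2.$$

Thus $Q_{k+1}$ is again an odd Hermitian involution. The support of $Q_k$ lies in the first $4k+1$ qubits.

Let $\epsilon=125g\le1/40$. We claim that, for $k\le K$,

$$\|\delta_k\|_{(K-k)}\le2^{-k}\epsilon,\qquad\|Q_k-X_1\|_{(K-k)}\le2\epsilon(1-2^{-k}). \tag{S19}$$

For $k=0$ this follows from Eq. (S18), because $e^{120g}-1\le\epsilon$.

Assume the claim for some $k<K$, and write $d=\|\delta_k\|_{(K-k)}$. Then $\|\Pi_k-X_1\|_{(K-k)}\le2\epsilon\le1/20$. The binomial series gives $Q_{k+1}=\Pi_k+\rho$ with $\|\rho\|_{(K-k)}\le d^2/6$. In particular,

$$\|Q_{k+1}-Q_k\|_{(K-k)}\le d, \tag{S20}$$

which proves the second inequality at $k+1$.

For the first inequality, we use

$$\delta_{k+1}=\tfrac12(\mathcal T\delta_k+\delta_k)+(\mathcal T\rho-\rho).$$

Since $\delta_k$ anticommutes with $\Pi_k$,

$$\mathcal T\delta_k+\delta_k=(\mathcal T\delta_k-X_1\delta_k^+X_1)+X_1(\delta_k^+-\delta_k)X_1+X_1\{\delta_k,X_1-\Pi_k\}.$$

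Applying Eqs. (S17) and (S18) gives

$$\|\delta_{k+1}\|_{(K-k-1)}\le\frac12\Big(\frac1{16}+\frac12+\frac1{10}\Big)d+\frac{33}{16}\,\frac{d^2}6\le\frac d2.$$

This completes the induction.

*Step 4: the static modes.* Run the iteration with $f\equiv1$ and $K=K_*$. Call the resulting time-independent operators $\Gamma^{(k)}$, and set $\Gamma_L=\Gamma^{(K_*)}$. Equations (S19) and (S20) give

$$\|\Gamma_L-\Gamma^{(k)}\|\le2\epsilon\,2^{-k}. \tag{S21}$$

Write $\mathcal UO=U_F^\dagger OU_F$. We know that $\delta=\mathcal U^2\Gamma_L-\Gamma_L$ has norm at most $\epsilon2^{-K_*}$. It remains to bound the one-cycle change $\chi=\mathcal U\Gamma_L-\Gamma_L$, which is supported on $4K_*+3$ qubits.

The operator $\chi$ anticommutes with $\frac12(\Gamma_L+\mathcal U\Gamma_L)$. The latter is within $1/20+2g$ of $X_1$, because $\|\mathcal UX_1-X_1\|\le4g$. As in Step 3,

$$\|\mathcal U^2\chi+\chi\|\le\big(\tfrac1{16}+\tfrac1{10}+4g\big)\|\chi\|\le\|\chi\|.$$

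On the other hand, $\mathcal U^2\chi-\chi=\mathcal U\delta-\delta$. Together these give $2\|\chi\|\le\|\chi\|+2\|\delta\|$, so $\|\chi\|\le250g\,2^{-K_*}$.

The mirror construction defines $\Gamma_R$. The two modes are odd and involve disjoint sets of Majorana operators, so they anticommute.

*Step 5: the braid.* The operator $Q_K(t)$ depends only on $f(t),f(t+1),\dots,f(t+K-1)$. For the ramp (S16), this implies $Q_K(0)=\Gamma^{(K)}$ and $Q_K(M)=X_1$.

Each of the $M$ double cycles contributes an error of at most $\sup_t\|\delta_K(t)\|\le\epsilon2^{-K}$. Adding Eq. (S21),

$$\|C_{\rm in}^\dagger\gamma_1C_{\rm in}-\Gamma_L\|\le(M+2)\,\epsilon\,2^{-K}.$$

The ramp $1-f$ gives the same bound for $\|C_{\rm out}^\dagger\Gamma_LC_{\rm out}-\gamma_1\|$, and both bounds hold at the right end. Since $V$ exchanges the end operators exactly, adding the errors of the two stages gives Eq. (13). ∎

## Section 5: Interactions of arbitrary strength

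Attach one idle qubit to each end, supplying Majorana operators $\eta_L$ and $\eta_R$. They can be chosen so that $\eta_L\gamma_1$ and $\eta_R\gamma_{2N}$ generate $XX$ gates on the two new bonds. Write $\gamma_L=\gamma_1$ and $\gamma_R=\gamma_{2N}$, and let $\|\cdot\|_2$ be the normalized Hilbert–Schmidt norm.

**Proposition 4.** *Let $\Gamma_L$ and $\Gamma_R$ be odd, anticommuting Hermitian involutions on the chain, with $\|[U_F,\Gamma_s]\|\le\zeta$. For $0<\xi\le1$, define*

$$\sigma_n=\max_{s,\;k\le n}\frac1n\Big\|\sum_{j=0}^{k-1}\big(U_F^{-j}\gamma_sU_F^j-\xi\Gamma_s\big)\Big\|_2,\qquad\Lambda=\frac{\pi}{4\xi n}\sum_s\eta_s\gamma_s.$$

*Then $W=(U_Fe^{\Lambda})^n\,e^{-\frac\pi4\eta_L\eta_R}\,(U_Fe^{-\Lambda})^n$ satisfies*

$$\|W-U_F^{2n}U_{\rm ex}\|_2\le\frac{14\sigma_n+5/n}{\xi^2}+2n\zeta. \tag{S22}$$

Lemma 1 of Ref. [3] assumes that, as $N\to\infty$, the modes are conserved and the time average of $\gamma_s$ converges to $\xi\Gamma_s$. We read this convergence in the norm $\|\cdot\|_2$. The right side of Eq. (S22) then vanishes when $N\to\infty$ is followed by $n\to\infty$. Hence $p\to1$, without the condition $\xi^2\ge1/2$.

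**Proof.** We use a discrete form of the averaging argument of Ref. [23]. Define

$$\Lambda_j=U_F^{-j}\Lambda U_F^j,\qquad\bar\Lambda=\frac\pi{4n}\sum_s\eta_s\Gamma_s,\qquad P_k=e^{-\Lambda_{k-1}}\cdots e^{-\Lambda_0}.$$

The operators $\Lambda_j$ and $\bar\Lambda$ are anti-Hermitian, with norm at most $\lambda=\pi/(2\xi n)$. We have $(U_Fe^{-\Lambda})^n=U_F^nP_n$ and

$$e^{n\bar\Lambda}P_n-1=\sum_{k=0}^{n-1}e^{(k+1)\bar\Lambda}\big(e^{-\Lambda_k}-e^{-\bar\Lambda}\big)P_k.$$

Let $S_k=\sum_{j<k}(\Lambda_j-\bar\Lambda)$, so that $\|S_k\|_2\le\pi\sigma_n/(2\xi)$. The bracket equals $S_k-S_{k+1}$, up to an operator of norm at most $\lambda^2$. Each of the two outer factors changes by at most $\lambda$ per step. Summation by parts therefore gives

$$\|P_n-e^{-n\bar\Lambda}\|_2\le(1+2n\lambda)\frac{\pi\sigma_n}{2\xi}+n\lambda^2\le\frac{7\sigma_n+5/(2n)}{\xi^2}.$$

The same bound holds with the signs of $\Lambda$ and $\bar\Lambda$ reversed. Commuting $U_F^n$ through $e^{n\bar\Lambda}$ costs at most $\pi n\zeta/2$. Within the stated error, $W$ thus equals

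$$U_F^{2n}\,e^{n\bar\Lambda}\,e^{-\frac\pi4\eta_L\eta_R}\,e^{-n\bar\Lambda}.$$

Since $e^{n\bar\Lambda}\eta_se^{-n\bar\Lambda}=-\Gamma_s$, this operator is $U_F^{2n}U_{\rm ex}$. ∎
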